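\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Fc}{\mathcal F}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\title{Residue sequences, powers of primes and Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

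\begin{document}

\begin{abstract}
Labelle and Dimitrov proved that the number of pairs of standard tableaux of size $n$ with a common shape and prescribed residue sequences modulo $2$ is divisible by $2^{n-O(\sqrt n)}$, and asked what happens for other moduli. These numbers are values of the contravariant form on monomials in the Chevalley generators, so the question can be asked for any highest weight module of any Kac--Moody algebra. We answer it for all affine types, all nonzero dominant weights and all primes $p$. The greatest common divisor of the values in degree $n$ has $p$-adic valuation $\kappa_pn+O(\sqrt n)$, and we compute $\kappa_p$, which is independent of the weight. There is no divisibility for moduli larger than $2$, but there is a new one, by $3^{n/3-O(\sqrt n)}$, for shifted tableaux. For an arbitrary connected non-Dynkin quiver, we show that the valuation grows linearly if reducing the edge multiplicities modulo $p$ gives a union of Dynkin diagrams, and is bounded otherwise.
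\end{abstract}

\maketitle

\section{Introduction}

A \emph{standard Young tableau} whose shape is a partition $\lam\vdash n$ records an order in which the diagram of $\lam$ can be built one cell at a time, passing only through diagrams of partitions. Fix $e\ge2$ and give the cell in row $i$ and column $j$ the \emph{residue} $j-i\in\ZZ/e\ZZ$. Listing the residues of the cells in the order in which they are added gives the \emph{residue sequence} of the tableau. Let $C_e(v,\lam)$ be the number of standard tableaux of shape $\lam$ with residue sequence $v$, and consider the sums
\begin{equation}\label{eq:sum}
\sum_{\lam\vdash n}C_e(v,\lam)\,C_e(w,\lam).
\end{equation}

For $e=2$, the tableaux with residue sequence $(0,1,0,1,\ldots)$ are called \emph{chess tableaux}. Chow, Eriksson and Fan \cite{CEF} noticed that the corresponding sum contains a large power of $2$. Labelle and Dimitrov \cite{LD} explained this using the basic representation of $\widehat{\mathfrak{sl}}_2$. They showed that the largest power of $2$ dividing all the sums \eqref{eq:sum} with $e=2$ is $2^{n-a(n)}$, where $a(n)$ is the largest $m$ with $m(m+1)/2\le n$. They asked whether anything similar holds for $e>2$, and on the basis of computations they suggested that $e=2$ is an isolated coincidence.

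In this paper, we determine when such coincidences occur. The natural setting is the following one, which is described in more detail in Section \ref{sec:defns}.

\begin{definition}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $\Lam=(\Lam_i)\in\ZZ^I$ be a weight. Let $\one$ be the highest weight vector of the irreducible module $V(\Lam)$, and let $\langle\,,\rangle$ be the contravariant form. For a word $v=(i_1,\ldots,i_n)\in I^n$, write $f_v=f_{i_n}\cdots f_{i_1}$. We put
\[
S_\Lam(v,w)=\langle f_v\one,f_w\one\rangle,\qquad g_n=\gcd\{S_\Lam(v,w):v,w\in I^n\}.
\]
\end{definition}

The sums \eqref{eq:sum} are the numbers $S_\Lam(v,w)$ for the basic representation in type $A_{e-1}^{(1)}$. We use the names of the affine types from \cite{Kac}, with $B_2^{(1)}=C_2^{(1)}$, and we write $v_p$ for the $p$-adic valuation. Our main result covers every affine type, every level and every prime.

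\begin{theorem}\label{thm:affine}
Let $A$ be of affine type, let $\Lam\ne0$ be dominant and let $p$ be a prime. There is a constant $C$ such that, for all $n$,
\[
\kappa_pn-C\sqrt n\le v_p(g_n)\le\kappa_pn+C.
\]
Here $\kappa_p=0$, except in the following cases.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c||c}
\text{type}&A_1^{(1)}&B_l^{(1)},\ l\ge2&D_{l+1}^{(2)},\ l\ge2&A_{2l}^{(2)},\ l\ge1&G_2^{(1)}&D_4^{(3)}&A_2^{(2)}\\ \hline
p&2&2&2&2&2&2&3\\ \hline
\kappa_p&1&\frac1l&\frac2{l+1}&\frac2{2l+1}&\frac13&\frac13&\frac13
\end{array}
\]
\end{theorem}

Beyond affine type, there is a simple criterion for linear growth. Let $\bar A$ be the matrix with diagonal entries $2$ whose off-diagonal entries satisfy $\bar a_{ij}\equiv a_{ij}\pmod p$ and $-p<\bar a_{ij}\le0$. It is a generalized Cartan matrix as soon as $p\mid a_{ij}$ is equivalent to $p\mid a_{ji}$. This is automatic if $A$ is symmetric, that is, if it comes from a quiver. In that case $\bar A$ is obtained by reducing the number of edges between any two vertices modulo $p$.

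\begin{theorem}\label{thm:dynkin}
Let $A$ be indecomposable and not of finite type, and let $\Lam\ne0$ be dominant. Suppose that $\bar A$ is a generalized Cartan matrix.
\begin{enumerate}
\item[(a)] If every component of $\bar A$ is of finite type, there are $N,C>0$ such that $\lfloor n/N\rfloor\le v_p(g_n)\le Cn$ for all $n$.
\item[(b)] Otherwise $v_p(g_n)$ is bounded. If moreover $\bar A$ is indecomposable, then $v_p(g_n)=\min_iv_p(\Lam_i)$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

For example, the double edge of $A_1^{(1)}$ disappears modulo $2$, leaving $A_1\times A_1$, while a cycle of length $e\ge3$ survives modulo every prime. Likewise $A_2^{(2)}$ becomes $A_2$ modulo $3$, and both $G_2^{(1)}$ and $D_4^{(3)}$ become $A_3$ modulo $2$. We also find the exact rate of growth for a family that contains infinitely many wild quivers.

\begin{theorem}\label{thm:even}
Let $A$ be indecomposable with all entries even, and suppose that $a_{ij}\equiv a_{ji}\equiv2\pmod4$ for some $i\ne j$. If $\Lam\ne0$ is dominant, there is a constant $C$ such that $n-Cn/\log n\le v_2(g_n)\le n+C$ for all $n\ge2$.
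\end{theorem}

Let us return to tableaux. The first consequence answers the question of Labelle and Dimitrov, and proves the description of the lattice that they proposed.

\begin{corollary}\label{cor:ordinary}
For $e\ge3$ and every $n$, the sums \eqref{eq:sum} have greatest common divisor $1$. If $e\ge3$ is prime, the $\ZZ_{(e)}$-span of the symmetric functions $\sum_\lam C_e(v,\lam)s_\lam$, for all words $v$, is the ring $\ZZ_{(e)}[p_k:e\nmid k]$, where the $p_k$ are the power sums.
\end{corollary}

Nevertheless the phenomenon does occur at an odd prime. In the shifted diagram of a strict partition $\lam$, give the $j$th cell of each row the residue $1$ if $j\equiv2\pmod3$, and the residue $0$ otherwise. Let $D(v,\lam)$ be the number of standard shifted tableaux of shape $\lam$ with residue sequence $v$, and let $\ell(\lam)$ be the number of parts of $\lam$.

\begin{corollary}\label{cor:shifted}
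There is a constant $C$ such that, for all $v,w\in\{0,1\}^n$, the sum over strict partitions
\[
\sum_{\lam\vdash n}2^{n-\ell(\lam)}D(v,\lam)\,D(w,\lam)
\]
has $3$-adic valuation at least $n/3-C\sqrt n$. The coefficient $1/3$ is the best possible.
\end{corollary}

For $v=w=(0,1,0,0,1,0,\ldots)$, the analog of the chess sequence, the first values are
\[
1,\ 2,\ 2\cdot3,\ 2^3\cdot3,\ 2^4\cdot3,\ 2^4\cdot3^2,\ 2^6\cdot3^2,\ 2^7\cdot3^2,\ 2^7\cdot3^2\cdot7,\ 2^9\cdot3^3\cdot5,\ 2^{10}\cdot3^3\cdot5,\ 2^{10}\cdot3^3\cdot31.
\]

The numbers $S_\Lam(v,w)$ also occur in modular representation theory. For symmetrizable $A$ and dominant $\Lam$, they are the dimensions of the spaces $e(v)R^\Lam e(w)$ in cyclotomic quiver Hecke algebras \cite{BK2,KK,HS}. The determinant and elementary divisors of the contravariant form on basic representations have been studied by Brundan and Kleshchev \cite{BK1}, Hill \cite{Hil} and Evseev \cite{Evs}. Those papers use the lattice generated by divided powers, which contains vectors of norm $1$ in arbitrarily large degrees. As far as we know, \cite{LD} is the only earlier result on the growth of $g_n$. Theorem \ref{thm:dynkin} is in the spirit of the classification of finite-dimensional contragredient Lie algebras in characteristic $p$ by Weisfeiler and Kac \cite{WK}, which we do not use. Part (b) rests on a classical argument of Curtis \cite{Cur}.

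\begin{remark}
The idea of combining Legendre's formula for $v_p(m!)$ with a bound on the number of distinct parts of a partition is taken from \cite{LD}, where it is applied to an explicit vertex operator model. We apply it to a Poincar\'e--Birkhoff--Witt basis instead. The main new step is Theorem \ref{thm:transfer}. It says that in affine type a bound for the form on the Lie algebra itself implies a bound for the form on every highest weight module.
\end{remark}

Section \ref{sec:defns} collects the background. In Section \ref{sec:modp}, we reduce the form modulo $p$ and prove Theorem \ref{thm:dynkin} and Corollary \ref{cor:ordinary}. In Section \ref{sec:local}, we work over the localization $\Zp$ and prove the remaining results.

\section{Definitions of the main objects}\label{sec:defns}

Our general reference is \cite{Kac}. The letter $C$ denotes a constant that may change from line to line. It never depends on $n$ or on the words under consideration.

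\subsection{The contravariant form}

Let $\g$ be the derived Kac--Moody algebra of $A$ over $\QQ$. Its generators satisfy $[e_i,f_j]=\delta_{ij}h_i$ and $[h_i,f_j]=-a_{ij}f_j$. We regard $\Lam$ as the linear form with $\Lam(h_i)=\Lam_i$, so that $\alpha_j(h_i)=a_{ij}$ for the simple roots $\alpha_j$. The \emph{content} of a word $(i_1,\ldots,i_n)$ is $\beta=\alpha_{i_1}+\cdots+\alpha_{i_n}$, and its \emph{height} is $\hgt\beta=n$.

Let $x\mapsto x^*$ be the anti-automorphism of $U(\g)$ that exchanges $e_i$ and $f_i$. The contravariant form is determined by $\langle\one,\one\rangle=1$ and $\langle xu,u'\rangle=\langle u,x^*u'\rangle$. Words of different contents are orthogonal. For $w=(j_1,\ldots,j_n)$, we have
\begin{equation}\label{eq:rec}
e_if_w\one=\sum_{k:\,j_k=i}(\Lam_i-a_{ij_1}-\cdots-a_{ij_{k-1}})\,f_{w\setminus k}\one,
\end{equation}
where $w\setminus k$ is $w$ with its $k$th letter deleted.

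\begin{lemma}\label{lem:basic}
Let $\Lam\in\ZZ^I$.
\begin{enumerate}
\item[(a)] $S_\Lam(v,w)$ is a homogeneous polynomial of degree $n$, with integer coefficients, in the $\Lam_i$ and the $a_{ij}$. Moreover $g_n$ divides $g_{n+1}$.
\item[(b)] Let $I_0$ be a set of vertices $i$ for which $\Lam_i$ and all the $a_{ij}$ are even. If $v$ has $n_0$ letters in $I_0$, then $2^{n_0}$ divides $S_\Lam(v,w)$.
\item[(c)] $S_\Lam(iv,iw)\equiv\Lam_i\,S_{\Lam-\alpha_i}(v,w)\pmod{\Lam_i^2}$, where $iv$ is the word $v$ preceded by $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
One application of \eqref{eq:rec} shows that $g_n\mid g_{n+1}$. Iterating it, we obtain the formula of Hu and Shi \cite{HS}: $S_\Lam(v,w)$ is a sum over the ways of deleting the letters of $w$ one at a time, in such a way that the deleted letters spell $v$ backwards. Each term is a product with one factor per deletion. The factor for a letter $i$ is $\Lam_i-\sum a_{ij}$, where $j$ runs over the surviving letters that precede it. This proves (a) and (b).

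In (c), the last deletion always contributes $\Lam_i$. If the initial letter of $iw$ is deleted earlier, it contributes a second factor $\Lam_i$. The terms in which it is deleted last add up to $\Lam_iS_{\Lam-\alpha_i}(v,w)$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $A$ be indecomposable, let $\Lam\ne0$ be dominant and let $J\subset I$ be nonempty. There are a nonzero dominant weight $\mu\in\ZZ^J$ and integers $r\ge0$, $M>0$ such that $g_{n+r}$ divides $Mg'_n$ for all $n$. Here $g'_n$ is the greatest common divisor attached to $(a_{ij})_{i,j\in J}$ and $\mu$.
\end{lemma}

\begin{proof}
Take a shortest path in the diagram of $A$ from the support of $\Lam$ to $J$, and let $i_1,\ldots,i_r$ be its vertices outside $J$. By \eqref{eq:rec}, the vector $u=f_{i_r}\cdots f_{i_1}\one$ has norm $M>0$. It is killed by $e_j$ for $j\in J$, and its weight restricts to a nonzero dominant weight $\mu$ on $J$. For words $v,w$ in $J$, we get $\langle f_vu,f_wu\rangle=MS_\mu(v,w)$.
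\end{proof}

Write $x^{(k)}=x^k/k!$. The \emph{Kostant form} $U_\ZZ$ is the subring of $U(\g)$ generated by the $e_i^{(k)}$ and $f_i^{(k)}$. It satisfies $\langle\one,U_\ZZ\one\rangle=\ZZ$ for every $\Lam\in\ZZ^I$.

Suppose that $A$ is indecomposable and not of finite type, and that $\Lam\ne0$ is dominant. Then $V(\Lam)$ has no lowest weight vector, so there is an infinite sequence of \emph{extremal vectors}
\begin{equation}\label{eq:extremal}
u_0=\one,\qquad u_r=f_{i_r}^{(k_r)}u_{r-1},
\end{equation}
where $k_r>0$ is the eigenvalue of $h_{i_r}$ on $u_{r-1}$. Each $u_r$ has norm $1$.

\subsection{The Fock spaces}\label{sec:fock}

In type $A_{e-1}^{(1)}$, the algebra $\g$ acts on the space with basis indexed by partitions. The generator $f_i$ adds a cell of residue $i$ in all possible ways, and $e_i$ removes one \cite{LLT}. The form for which this basis is orthonormal is contravariant, and the empty partition generates the basic representation. Hence $S_\Lam(v,w)$ is the sum \eqref{eq:sum}. Tensor products of such spaces give the analogous sums over multipartitions, for arbitrary dominant $\Lam$.

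In type $A_2^{(2)}$, label the short simple root by $0$ and the long one by $1$. The algebra acts on the space with basis indexed by strict partitions, with the residues defined in the introduction \cite{LT}. Again $f_i$ adds a cell of residue $i$ and $e_i$ removes one, except that $e_0$ carries a coefficient $2$ when the removed cell is not the first of its row. The contravariant form is diagonal, and $\lam$ has norm $2^{n_0-\ell(\lam)}$ if it has $n_0$ cells of residue $0$. So the sum in Corollary \ref{cor:shifted} equals $2^{n-n_0}S_\Lam(v,w)$, where $\Lam=(1,0)$ and $n_0$ is the number of zeros in $v$.

\subsection{Root vectors in affine type}

Let $A$ be of affine type, and let $\delta$ be the smallest positive imaginary root. We write $\g_\beta$ for the root space of weight $-\beta$, so that $f_i\in\g_{\alpha_i}$. For a real root $\gamma$ with coroot $\gamma^\vee$, let $X_\gamma\in\g_\gamma$ be a conjugate of a Chevalley generator under the Weyl group. It is unique up to sign. We use the following standard facts \cite{Kac,Gar,Mit,Mor}.

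\begin{enumerate}
\item[(R1)] We have $X_\gamma^*=\pm X_{-\gamma}$, $[X_\gamma^*,X_\gamma]=\gamma^\vee$ and $X_\gamma^{(k)}\in U_\ZZ$. The coroot $\gamma^\vee$ is primitive in $\bigoplus\ZZ h_i$.
\item[(R2)] If $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are real roots, then $[X_\gamma,X_{\gamma'}]=\pm(r+1)X_{\gamma+\gamma'}$, where $r$ is the largest integer such that $\gamma'-r\gamma$ is a root.
\item[(R3)] The bracket $[\g_{m\delta},\g_{m'\delta}]$, for $m,m'\ne0$, is central if $m+m'=0$ and is zero otherwise. Let $Y\in\g_{m\delta}$ with $m\neq0$, and let $\gamma$ and $\gamma+m\delta$ be real roots. Then $[Y,X_\gamma]=cX_{\gamma+m\delta}$, and $c$ changes at most by a sign when $\gamma$ is replaced by another root of the form $\gamma+j\delta$.
\item[(R4)] Let $\gamma=k\delta-\alpha_i$ be a root, with $k\ge1$, and put $H=[f_i,X_\gamma]$. Then
\[
[f_i,H]=\pm mX_{k\delta+\alpha_i},\qquad[H^*,H]=m(\gamma^\vee+h_i),
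\]
where $m=6$ if $k\delta+2\alpha_i$ is a root and $m=2$ otherwise.
\end{enumerate}
Fact (R3) can be read off from the realization of $\g$ as a twisted or untwisted loop algebra. Fact (R4) follows from \cite[Theorem 2.2]{Kac}, because $X_\gamma$ generates an $\mathfrak{sl}_2$-module of dimension $5$ or $3$ respectively.

\section{Study of highest weight modules modulo $p$}\label{sec:modp}

By Lemma \ref{lem:basic}(a), the class of $S_\Lam(v,w)$ modulo $p$ depends only on the classes of $A$ and $\Lam$. We may therefore compare $A$ with $\bar A$.

\subsection{The case where $\bar A$ is of finite type}

\begin{lemma}\label{lem:finite}
If every component of $\bar A$ is of finite type, there is an $N$ such that $p^{\lfloor n/N\rfloor}$ divides $g_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\Fc$ be the free ring on the $f_i$. Define additive maps $\partial_i,\partial_i':\Fc\to\Fc$ by setting, for $w=(j_1,\ldots,j_n)$,
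\[
\partial_if_w=\sum_{k:\,j_k=i}f_{w\setminus k},\qquad
\partial'_if_w=\sum_{k:\,j_k=i}(a_{ij_1}+\cdots+a_{ij_{k-1}})f_{w\setminus k}.
\]
For $x\in\Fc$, we have the identity
\begin{equation}\label{eq:comm}
[e_i,x]=(\partial_ix)h_i-\partial_i'x
\end{equation}
in $U(\g)$.

Consider the Lie algebra over $\FF_p$ obtained by reducing a Chevalley basis of type $\bar A$. The $p$th powers of the root vectors are central in its enveloping algebra. Let $\bar U$ be the quotient by these powers. Then $\bar U\cong\bar U^-\otimes\FF_p[h_i:i\in I]\otimes\bar U^+$, and $\bar U^-$ is finite-dimensional.

Let $K$ be the kernel of $\Fc\to\bar U^-$. It is a homogeneous ideal, it meets $\ZZ$ in $p\ZZ$, and it contains all words of some length $N$. Since $A\equiv\bar A$, the identity \eqref{eq:comm} also holds in $\bar U$. The tensor decomposition of $\bar U$ then shows that $K$ is stable under $\partial_i$ and $\partial_i'$.

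By \eqref{eq:comm} and the Leibniz rule, the subgroup $K^k\one$ of $V(\Lam)$ is stable under every $e_i$. A word $w$ of length $n$ satisfies $f_w\in K^k$ for $k=\lfloor n/N\rfloor$. Hence $S_\Lam(v,w)\one=f_v^*f_w\one$ lies in the degree zero part of $K^k\one$, which is $p^k\ZZ\one$.
\end{proof}

\subsection{The case where $\bar A$ is not of finite type}

The next lemma is the argument of Curtis \cite{Cur}, transported to Kac--Moody algebras.

\begin{lemma}\label{lem:curtis}
Suppose that $|a_{ij}|<p$ for $i\ne j$, and that $0\le\Lam_i<p$ for all $i$. Then the $\Zp$-span of the vectors $f_w\one$ is stable under all the divided powers $f_i^{(k)}$.
\end{lemma}

\begin{proof}
By the Serre relations, $(\ad f_i)^kf_j=0$ for $k\ge p$. So the $\Zp$-algebra generated by the $f_j$ is stable under all the operators $(\ad f_i)^{(k)}$. For $x$ in this algebra, we have
\[
f_i^{(k)}x\one=\sum_{k'+k''=k}\big((\ad f_i)^{(k')}x\big)f_i^{(k'')}\one,
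\]
and $f_i^{(k'')}\one=0$ unless $k''\le\Lam_i<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynkin}]
(a) The lower bound is Lemma \ref{lem:finite}. For the upper bound, the vector $f_{i_r}^{k_r}\cdots f_{i_1}^{k_1}\one$ from \eqref{eq:extremal} has norm $\prod_jk_j!^2$. This has valuation at most $2n_r$, where $n_r=k_1+\cdots+k_r$. Since $n_{r+1}\le C(n_r+1)$ and $g_n\mid g_{n+1}$, we get $v_p(g_n)\le Cn$.

(b) By Lemma \ref{lem:restrict}, we may assume that $\bar A$ is indecomposable and not of finite type. We first claim that $p\nmid g_n$ for every weight $\Lam\in\ZZ^I$, dominant or not, with $\Lam\not\equiv0\pmod p$. To see this, replace $A$ by $\bar A$ and reduce the $\Lam_i$ into the range $[0,p-1]$. By Lemma \ref{lem:curtis}, the extremal vectors are then $\Zp$-combinations of the $f_w\one$. They have norm $1$, so $p\nmid g_n$ for arbitrarily large $n$, and hence for all $n$.

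Now let $s=\min_iv_p(\Lam_i)\ge1$, and choose $i$ attaining the minimum. Since $g_1=\gcd(\Lam_j)$, we have $v_p(g_n)\ge s$ for $n\ge1$. The vertex $i$ has a neighbor in $\bar A$, so $\Lam-\alpha_i\not\equiv0\pmod p$. By the claim, there are words $v,w$ of any given length with $p\nmid S_{\Lam-\alpha_i}(v,w)$. Lemma \ref{lem:basic}(c) gives $v_p(S_\Lam(iv,iw))=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ordinary}]
In type $A_{e-1}^{(1)}$ with $e\ge3$, we have $\bar A=A$ for every prime. Theorem \ref{thm:dynkin}(b) gives $g_n=\gcd(\Lam_i)$ for all dominant $\Lam\ne0$ and all $n\ge1$. For the basic representation, this is $1$.

Let $e$ be prime. By Lemma \ref{lem:curtis}, the span in the statement is the localization of the lattice generated by the divided powers. That lattice is spanned by the Frobenius characteristics of the characters $\Phi_D$ of the projective indecomposable modules of the symmetric groups in characteristic $e$ (see \cite{BK1} and \cite[Chapter 9]{Kle}).

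If $\mu$ has no part divisible by $e$, the orthogonality relations give $p_\mu=\sum_D\varphi_D(\mu)\Phi_D$, where the $\varphi_D$ are the irreducible Brauer characters. The Brauer character table is a square integer matrix that is invertible modulo $e$. So these $p_\mu$ form a basis of the localized lattice.
\end{proof}

\section{Study of highest weight modules over $\Zp$}\label{sec:local}

A \emph{commutator} of length $n$ is an element $[f_{i_n},[\ldots,[f_{i_2},f_{i_1}]\ldots]]$ of $\g$. Its \emph{path} is the sequence $\alpha_{i_1},\ \alpha_{i_1}+\alpha_{i_2},\ \ldots$, which consists of roots if the commutator is nonzero.

\begin{definition}
Let $\Lie=\bigoplus_\beta\Lie_\beta$ be the $\Zp$-span of the commutators, graded by content. For a positive root $\beta$, let $\nu(\beta)$ be the largest integer such that
\[
[\Lie_\beta^*,\Lie_\beta]\subset p^{\nu(\beta)}\bigoplus_i\Zp h_i.
\]
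\end{definition}

For $Y,Y'\in\Lie_\beta$, we have
\begin{equation}\label{eq:twopoint}
\langle Y\one,Y'\one\rangle=\Lam([Y^*,Y']).
\end{equation}
If $\beta$ is a real root of an affine algebra, then $\Lie_\beta=p^c\Zp X_\beta$ for some $c\ge0$, and $\nu(\beta)=2c$ by (R1).

Fix an ordered homogeneous basis $Y_1,Y_2,\ldots$ of the Lie algebra $\Lie$. Every $f_w$ is a $\Zp$-combination of ordered monomials $Y^\mm=\prod_jY_j^{m_j}$ of the same content. Let $s_p(m)$ be the sum of the digits of $m$ in base $p$, and put
\[
s(\mm)=\sum_js_p(m_j),\qquad\eps=\frac1{p-1}.
\]
Legendre's formula reads $v_p(m!)=\eps(m-s_p(m))$.

\begin{lemma}\label{lem:digits}
If $Y^\mm$ has height $n\ge2$, then $s(\mm)\le Cn/\log n$. In affine type, $s(\mm)\le C\sqrt n$.
\end{lemma}

\begin{proof}
Expanding the $m_j$ in base $p$, we write $n$ as a sum of $s(\mm)$ terms $p^k\hgt Y_j$, in which each pair $(j,k)$ is used fewer than $p$ times. At most $n/x$ of the terms exceed $x$. If $R(x)$ is the number of $Y_j$ of height at most $x$, then at most $p\sum_kR(x/p^k)$ of the terms do not.

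In general we may assume $|I|\ge2$. Then $R(x)\le|I|^{x+1}$, and we take $x=\frac12\log_{|I|}n$. In affine type $R(x)\le Cx$, and we take $x=\sqrt n$.
\end{proof}

\subsection{Even vertices}

In this subsection $p=2$. Call a vertex $i$ \emph{even} if $a_{ij}$ is even for all $j$.

\begin{theorem}\label{thm:evenvertex}
Let $\Lam\in\ZZ^I$, and let $v,w$ be words of length $n\ge2$ with $n_0$ letters at even vertices. Then $v_2(S_\Lam(v,w))\ge n_0-Cn/\log n$. In affine type, $v_2(S_\Lam(v,w))\ge n_0-C\sqrt n$.
\end{theorem}

\begin{proof}
Let $n_0(\mm)$ be the number of even letters in the content of $Y^\mm$. In two sets of variables $x_j$ and $y_j$, consider the series
\[
F_\Lam=\sum_{\mm,\mm'}2^{-n_0(\mm)}\langle Y^\mm\one,Y^{\mm'}\one\rangle\prod_j\frac{(2x_j)^{m_j}(2y_j)^{m_j'}}{m_j!\,m_j'!}.
\]
Up to a rescaling of the variables, $F_\Lam$ is the pairing of $\prod\exp(x_jY_j)\one$ with $\prod\exp(y_jY_j)\one$. These products are group-like, and $\one\otimes\one\in V(\Lam)\otimes V(\Lam)$ is a highest weight vector of weight $2\Lam$. Hence $F_{2\Lam}=F_\Lam^2$.

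By Lemma \ref{lem:basic}(b) and Legendre's formula, the coefficient of $F_{2\Lam}$ indexed by $(\mm,\mm')$ has valuation at least $s(\mm)+s(\mm')$. In a nonconstant term, $\mm$ and $\mm'$ are both nonzero. So $F_{2\Lam}=1+4G$, where $G$ has coefficients in $\ZZ_{(2)}$ and no constant term. Since $\sqrt{1+4t}\in\ZZ[[t]]$, the series $F_\Lam$ has coefficients in $\ZZ_{(2)}$. This means that
\[
v_2\big(\langle Y^\mm\one,Y^{\mm'}\one\rangle\big)\ge n_0(\mm)-s(\mm)-s(\mm'),
\]
and Lemma \ref{lem:digits} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
The lower bound is Theorem \ref{thm:evenvertex}. For the upper bound, Lemma \ref{lem:restrict} allows us to assume that $I=\{i,j\}$. We name the vertices so that $v_2(\Lam_i)\le v_2(\Lam_j)$.

For odd $n$, let $Y$ be the commutator of length $n$ whose letters are $i,j,j,i,i,j,j,\ldots$. By \eqref{eq:twopoint} and Lemma \ref{lem:basic}(a),
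\[
\langle Y\one,Y\one\rangle=2^{n-1}(\Lam_iP_i+\Lam_jP_j),
\]
where $P_i$ and $P_j$ are integer polynomials in the entries of $A/2$. Their parities are therefore the same as in type $A_1^{(1)}$. In that type, (R4) gives $Y=\pm2^{(n-1)/2}X_\gamma$, where $\gamma^\vee\equiv h_i\pmod2$. So $P_i$ is odd and $P_j$ is even, and $v_2(g_n)\le n-1+v_2(\Lam_i)$. The case of even $n$ follows from $g_n\mid g_{n+1}$.
\end{proof}

\begin{remark}
In type $A_1^{(1)}$, the exact exponent of \cite{LD} remains a lower bound at every odd level. Indeed, such a weight is $\Lam'+2\mu$ with $\Lam'$ fundamental. Computing in $V(\Lam')\otimes V(2\mu)$ writes $S_\Lam(v,w)$ as a sum of products $S_{\Lam'}(v',w')S_{2\mu}(v'',w'')$ over complementary subwords. If $v'$ has length $k$, this product is divisible by $2^{k-a(k)}2^{n-k}$, and hence by $2^{n-a(n)}$.
\end{remark}

\subsection{From commutators to words}

From now on, $A$ is of affine type. The last three entries of the table in Theorem \ref{thm:affine} do not come from even vertices. For them, we use the following general principle.

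\begin{theorem}\label{thm:transfer}
Let $\phi$ be an additive map from the root lattice to $\QQ$ such that $\nu(\beta)\ge\phi(\beta)-\eps$ for every positive root $\beta$. Then, for all $\Lam\in\ZZ^I$ and all words $v,w$ of length $n$ and content $\beta$,
\[
v_p(S_\Lam(v,w))\ge\phi(\beta)-C\sqrt n.
\]
\end{theorem}

The proof depends on making the imaginary root vectors behave as if they had divided powers in the Kostant form. Let $\Oc$ be the valuation ring of $\overline{\QQ}_p$, and let $\Uc=\Oc\otimes U_\ZZ$. For $s\in\QQ$, we write $p^s$ for a chosen element of valuation $s$. If the basis element $Y_j$ lies in $\Lie_{m\delta}$, put
\[
Z_j=p^{\eps-\phi(m\delta)/2}\,Y_j.
\]
We will use repeatedly that $c^k/k!\in\Oc$ whenever $v_p(c)\ge\eps$.

\begin{lemma}\label{lem:normalize}
Under the hypothesis of Theorem \ref{thm:transfer}, the algebra $\Uc$ is stable under $(\ad Z_j)^{(k)}$ and $(\ad Z_j^*)^{(k)}$ for all $k$.
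\end{lemma}

\begin{proof}
Let $Y_j\in\Lie_{m\delta}$. Let $\gamma$ be a real root, and suppose that $[Y_j,X_\gamma]=cX_{\gamma+m\delta}$ with $c\ne0$. We claim that $v_p(c)\ge\phi(m\delta)/2$. By (R3), we may assume that $\gamma$ is positive. Applying $(\ad Y_j)^k$ to a generator of $\Lie_\gamma$, and using (R3) again, we get
\[
\nu(\gamma)+2k\,v_p(c)\ge\nu(\gamma+km\delta)\ge\phi(\gamma)+k\phi(m\delta)-\eps.
\]
Letting $k$ tend to infinity proves the claim.

So the coefficients of $\ad Z_j$ on the real root vectors have valuation at least $\eps$. The homomorphism $\exp(t\ad Z_j)$ therefore sends $X_\gamma$ to a series
\[
X=\sum_{k\ge0}c_kt^kX_{\gamma+km\delta},\qquad c_k\in\Oc.
\]
The divided powers of the real root vectors generate $\Uc$, so it suffices to show that all the divided powers of $X$ lie in $\Uc[[t]]$. This follows from (R1) if the $X_{\gamma+km\delta}$ commute with each other.

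They fail to commute only when $\gamma$ is a shortest root in type $A_{2l}^{(2)}$. In that case, by (R2), each nonzero bracket is $\pm4$ times a real root vector, and all triple brackets vanish. The identity $e^{x+y}=e^xe^ye^{-[x,y]/2}$ then expresses $\exp(zX)$ as a product of exponentials of real root vectors with coefficients in $\Oc[z][[t]]$, which is enough.

The statement for $Z_j^*$ follows by applying $*$, which preserves $\Uc$.
\end{proof}

\begin{lemma}\label{lem:integral}
Under the same hypothesis, let $Z^{(\mm)}=\prod_jZ_j^{(m_j)}$, where $j$ runs over the imaginary basis elements. Then $\langle Z^{(\mm)}\one,\,uZ^{(\mm')}\one\rangle\in\Oc$ for all $u\in\Uc$.
\end{lemma}

\begin{proof}
Put $P=\sum x_jZ_j^*$ and $Q=\sum y_jZ_j$, with formal variables $x_j,y_j$. By (R3), the numbers in question are the coefficients of $\langle\one,e^Pue^Q\one\rangle$, and $[P,Q]$ is central. Move $e^Q$ to the left and $e^P$ to the right, where they act trivially. This gives
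\[
\langle\one,e^Pue^Q\one\rangle=\exp\big(\Lam([P,Q])\big)\cdot\big\langle\one,\big(e^{\ad P}e^{-\ad Q}u\big)\one\big\rangle.
\]
The second factor has coefficients in $\Oc$ by Lemma \ref{lem:normalize}. Each nonzero coefficient $\Lam([Z_j^*,Z_{j'}])$ of $\Lam([P,Q])$ has valuation at least
\[
2\eps-\phi(m\delta)+\nu(m\delta)\ge\eps,
\]
where $m\delta$ is the common content of $Y_j$ and $Y_{j'}$. So the first factor also has coefficients in $\Oc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Order the basis of $\Lie$ so that, in every monomial, the real factors stand to the left of the imaginary ones.

If $Y_j=p^cX_\gamma$ is real, then $c\ge(\phi(\gamma)-\eps)/2$. By Legendre's formula, $Y_j^m$ is $X_\gamma^{(m)}$ times a scalar of valuation
\[
mc+\eps(m-s_p(m))\ge m\phi(\gamma)/2-\eps s_p(m).
\]
If $Y_j$ is imaginary of content $\gamma$, then $Y_j^m$ is $Z_j^{(m)}$ times a scalar of valuation exactly $m\phi(\gamma)/2-\eps s_p(m)$.

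Hence every monomial $Y^\mm$ of content $\beta$ has the form $p^{\phi(\beta)/2-\eps s(\mm)}\,u\,Z^{(\mm'')}$, where $u\in\Uc$ and $\mm''$ is the imaginary part of $\mm$. By Lemma \ref{lem:integral}, two such monomials satisfy
\[
v_p\big(\langle Y^\mm\one,Y^{\mm'}\one\rangle\big)\ge\phi(\beta)-\eps s(\mm)-\eps s(\mm').
\]
We conclude by Lemma \ref{lem:digits}.
\end{proof}

\subsection{The three exceptional cases}

We name the simple roots $\alpha_0,a,b$, and the corresponding generators $f_0,f_a,f_b$, as follows.
\begin{itemize}
\item In types $G_2^{(1)}$ and $D_4^{(3)}$, let $a$ and $b$ be the short and long simple roots of $G_2$. The positive short roots of $G_2$ are $a,a+b,2a+b$, and the positive long roots are $b,3a+b,3a+2b$.
\item In type $G_2^{(1)}$, we have $\delta=\alpha_0+3a+2b$. The real roots are the $\gamma+k\delta$ with $\gamma$ a root of $G_2$.
\item In type $D_4^{(3)}$, we have $\delta=\alpha_0+2a+b$. The real roots are the $\gamma+k\delta$ with $\gamma$ a root of $G_2$, where $3\mid k$ if $\gamma$ is long. If $3\nmid k$, then $\g_{k\delta}$ has dimension $1$.
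\item In type $A_2^{(2)}$, let $a$ be short and $b$ be long, so that $\delta=2a+b$. The roots are the nonzero elements $k\delta+ia$, with $|i|\le1$ for even $k$ and $|i|\le2$ for odd $k$.
\end{itemize}

\begin{lemma}\label{lem:exceptional}
The hypothesis of Theorem \ref{thm:transfer} holds in the following cases.
\begin{enumerate}
\item[(a)] Type $A_2^{(2)}$, with $p=3$, $\phi(a)=\frac12$ and $\phi(b)=0$.
\item[(b)] Types $G_2^{(1)}$ and $D_4^{(3)}$, with $p=2$ and $\phi(\beta)=\frac13\hgt\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow a commutator along its path, inside the Lie ring $\g\cap U_\ZZ$. Its real root spaces are the $\ZZ X_\gamma$, and a factor $p$ gained at one step is never lost. If every commutator of content $\beta$ has gained $c$ factors $p$, then $\nu(\beta)\ge2c$.

\emph{Type $A_2^{(2)}$.} For odd $k$, the only root of height $3k$ is $k\delta$. A path can enter and leave it only by $f_a$, and by (R4) it gains a factor $6$ on leaving. For $\beta=k\delta+ia$, this gives
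\[
\nu(\beta)\ge\begin{cases}
k&\text{if $k$ is even},\\
k-1&\text{if $k$ is odd and $i<0$},\\
k&\text{if $k$ is odd and $i=0$},\\
k+1&\text{if $k$ is odd and $i>0$}.
\end{cases}
\]
In the third line, we also used the factor $6$ in the formula for $[H^*,H]$. In every case $\nu(\beta)\ge k+\frac i2-\frac12=\phi(\beta)-\eps$.

\emph{Type $G_2^{(1)}$.} The roots of height $6k+3$ are $k\delta+2a+b$ and $(k+1)\delta-2a-b$. A path can enter the first only by $f_a$, and can leave the second only by $f_a$. By (R2), each of these steps contributes a factor $2$. So, for $\beta$ of height $n$,
\[
\nu(\beta)\ge2\left\lfloor\frac{n+2}6\right\rfloor\ge\frac n3-1.
\]

\emph{Type $D_4^{(3)}$.} If $3\nmid k$, a path can enter and leave $k\delta$ only by $f_0$ or $f_a$. The two elements $H$ given by (R4) have the same $[H^*,H]$, so they agree up to sign. Hence the path gains a factor $2$ on leaving $k\delta$.

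The only real root of height $12k+4$ is $3k\delta+3a+b$. It can be reached only by two steps $f_a$ from $3k\delta+a+b$, the first of which contributes a factor $2$. The only real root of height $12k+8$ is $(3k+3)\delta-3a-b$. It can be left only by two steps $f_a$, the second of which contributes a factor $2$.

So a commutator of length $12k+j$ has gained at least $2k$, $2k+1$ or $2k+2$ factors $2$, according as $1\le j\le4$, $5\le j\le9$ or $10\le j\le12$. This gives $\nu(\beta)\ge\frac13\hgt\beta-1$ unless $j=4$. When $j=4$, the real root has already gained one more factor, and for the imaginary root $[H^*,H]$ is even by (R4). So $\nu(\beta)\ge4k+1$, which suffices.
\end{proof}

\subsection{Commutators of small valuation}

The last ingredient shows that the rates in the table cannot be increased. In types $A_1^{(1)}$, $B_l^{(1)}$, $D_{l+1}^{(2)}$ and $A_{2l}^{(2)}$, the even vertices are those of the shortest simple roots, and $\delta$ contains exactly two even letters. We call these the \emph{even types}. For them, the table says that $\kappa_2=2/\hgt\delta$.

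\begin{lemma}\label{lem:walk}
Suppose that $p\le|a_{ij}|$ for some $i\ne j$. There are a positive real root $\gamma$ and an integer $m\ge1$ such that the $\gamma+km\delta$, for $k\ge0$, are roots and
\[
\nu(\gamma+km\delta)\le\kappa_p\hgt(\gamma+km\delta)+C.
\]
\end{lemma}

\begin{proof}
We define a walk on the shortest real roots, starting at a simple one. At $\gamma$, let $i$ be the first vertex with $\gamma(h_i)<0$. Such a vertex exists since $\gamma$ is real and has level zero. There are two kinds of steps.
\begin{enumerate}
\item[(i)] If $\gamma(h_i)=-1$, apply $\ad f_i$ and move to $\gamma+\alpha_i$. By (R2) and a comparison of root lengths, the factor gained is $\pm1$, or possibly $\pm2$ in types $G_2^{(1)}$ and $D_4^{(3)}$.
\item[(ii)] If $\gamma(h_i)=-2$, then $\gamma=k\delta-\alpha_i$. Apply $(\ad f_i)^2$ and move to $k\delta+\alpha_i$. By (R4), the factor gained is $\pm2$, or possibly $\pm6$ in type $A_{2l}^{(2)}$.
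\end{enumerate}
Each step depends only on $\gamma$ modulo $\delta$, so the walk visits all the terms of some progression $\gamma+km\delta$. It remains to count the factors $p$.

Let $p=3$. In types $G_2^{(1)}$ and $D_4^{(3)}$, no factor $3$ occurs. In type $A_2^{(2)}$, one occurs each time the height increases by $6$. This gives the rates $0$ and $\frac13$.

Let $p=2$. In the even types, steps (i) use no even letter and gain nothing, while steps (ii) use two even letters and gain one factor $2$. This gives the rate $2/\hgt\delta$.

In types $C_l^{(1)}$ and $A_{2l-1}^{(2)}$ with $l\ge3$, and in types $F_4^{(1)}$ and $E_6^{(2)}$, every short simple root $\alpha_i$ has a short neighbor $\alpha_j$. We then replace step (ii) by $\ad f_j\ad f_i$. Neither $\gamma+\alpha_j$ nor $\gamma-\alpha_i-\alpha_j$ is a root, so the Jacobi identity and (R2) give
\[
[f_j,[f_i,X_\gamma]]=\pm[X_{\alpha_i+\alpha_j},X_\gamma]=\pm X_{k\delta+\alpha_j}.
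\]
No factor $2$ occurs in the modified walk, and the rate is $0$.

There remain $G_2^{(1)}$ and $D_4^{(3)}$ with $p=2$, for which we give explicit walks. In type $G_2^{(1)}$, apply to $X_{k\delta+b}$ the adjoint actions of
\[
f_0,\ f_a,\ f_a,\ f_b,\ (f_a,f_b)
\]
in this order. The factors are $1,1,2,1,3$ up to sign, the last being computed by the Jacobi identity as above. The result is $\pm6X_{(k+1)\delta+b}$. In type $D_4^{(3)}$, apply to $X_{3k\delta+a}$ the adjoint actions of
\[
f_b,\ f_0,\ (f_a,f_a),\ f_b,\ f_a,\ (f_0,f_a),\ f_b,\ f_a,\ (f_0,f_a).
\]
The single steps have factor $\pm1$, and the three pairs have factors $2,2,1$ up to sign. The result is $\pm4X_{(3k+3)\delta+a}$. In both types, $\nu$ increases by $2$ for every $6$ letters.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
If $p>|a_{ij}|$ for all $i\ne j$, then $\bar A=A$, and $v_p(g_n)$ is bounded by Theorem \ref{thm:dynkin}(b). So we may assume that Lemma \ref{lem:walk} applies.

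Put $\gamma_k=\gamma+km\delta$. Applying \eqref{eq:twopoint} to a generator of $\Lie_{\gamma_k}$, we find that
\[
v_p(g_{\hgt\gamma_k})\le\nu(\gamma_k)+v_p(\Lam(\gamma_k^\vee)).
\]
Since $\Lam$ has positive level, the integers $\Lam(\gamma_k^\vee)$ form a nonconstant arithmetic progression. Of any two consecutive terms, one has valuation at most that of the common difference. Since $g_n\mid g_{n+1}$, the upper bound follows for all $n$.

The lower bound is trivial when $\kappa_p=0$. Otherwise, let $v,w$ be words of length $n$ and content $\beta$ with $S_\Lam(v,w)\ne0$. Theorem \ref{thm:evenvertex} in the even types with $p=2$, and Theorem \ref{thm:transfer} with Lemma \ref{lem:exceptional} in the other three cases, give
\[
v_p(S_\Lam(v,w))\ge\phi(\beta)-C\sqrt n
\]
for an additive map $\phi$ with $\phi(\delta)=\kappa_p\hgt\delta$.

Since $\Lam-\beta$ is a weight of $V(\Lam)$, we have $(\beta,\beta)\le2(\Lam,\beta)\le Cn$ by \cite[Proposition 11.4]{Kac}. The invariant form on the root lattice is positive semidefinite with kernel spanned by $\delta$. Hence $\beta=(n/\hgt\delta)\,\delta+O(\sqrt n)$, and so $\phi(\beta)=\kappa_pn+O(\sqrt n)$.
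\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shifted}]
By Section \ref{sec:fock}, the sum is a power of $2$ times $S_\Lam(v,w)$ in type $A_2^{(2)}$. Apply both inequalities of Theorem \ref{thm:affine} with $p=3$.
\end{proof}

\section{Conclusion}

The divisibility observed for chess tableaux belongs to a short list: three infinite families and three further affine types at the prime $2$, and one type at the prime $3$. In each case the rate $\kappa_p$ is already visible in the Lie algebra generated by the $f_i$. The error term $\sqrt n$ comes from the number of distinct factors in a Poincar\'e--Birkhoff--Witt monomial. By \cite{LD}, it cannot be improved for the basic representation of $A_1^{(1)}$. We have not determined the second term in the other cases.

In indefinite type, Theorem \ref{thm:dynkin} says when the growth is linear, but we know the rate only in the situation of Theorem \ref{thm:even}. It is natural to ask whether $v_p(g_n)/n$ always converges, and whether the limit is independent of $\Lam$. Our proof of Theorem \ref{thm:transfer} uses that the imaginary root vectors span a Heisenberg algebra, so a new idea would be needed.

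Finally, our results concern all pairs of words at once. They do not determine the valuation of the sum for chess tableaux itself, and they do not give the explanation through the Robinson--Schensted--Knuth correspondence that is asked for in \cite{CEF,LD}. The same question can now be asked about Corollary \ref{cor:shifted} and shifted insertion.

\end{document}
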